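\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Gordian distance to $C_k$-trivial links and to boundary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bosman, Davis, Martin and Vance showed that $n^2$ crossing changes suffice to make an $n$-component link with vanishing pairwise linking numbers $C_k$-trivial, and gave examples needing about $\frac23n^2$. We prove that $n(n-1)$ crossing changes suffice, plus one for each component which is not itself $C_k$-trivial. We also prove that $n(n-1)$ crossing changes suffice to reach a boundary link, and so to kill all Milnor invariants at once. The constant $n(n-1)$ is optimal in both results, and we find the optimal constant for every choice of linking numbers. When knotted components are allowed and $k$ is large, the maximal distance to a $C_k$-trivial link lies between $n^2-n$ and $n^2$, and equals $n^2$ for $n\le3$. It is $\lceil n^2/2\rceil$ for $k=3$, and $n^2-O(n^{3/2})$ for every $k\ge4$.
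\end{abstract}

\maketitle

\section{Introduction}

Any link $L=L_1\cup\dots\cup L_n$ in $S^3$ can be undone by crossing changes, and its linking numbers force at least $\Lambda(L)=\sum_{i<j}|\lk(L_i,L_j)|$ of them. To measure how many more are forced by higher order invariants, consider the least number of crossing changes which turns $L$ into
\begin{itemize}
\item a link $C_k$-equivalent to the unlink in the sense of Habiro \cite{Hab}, denoted $u_k(L)$;
\item a link whose Milnor invariants of length at most $k$ vanish, denoted $m_k(L)$;
\item a boundary link, denoted $B(L)$.
\end{itemize}
Then $m_k(L)\le u_k(L)$ and $m_k(L)\le B(L)$ for every $k$.

Ohyama, Taniyama and Yamada \cite{OTY} showed that $u_k\le1$ for knots. Bosman, Davis, Martin and Vance extended this to links. Write $Z(L)$ for the number of pairs $i<j$ with $\lk(L_i,L_j)=0$. In this notation their main theorem reads as follows.

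\begin{theorem*}[Theorems 1.2 and 1.4 of \cite{BDMV}]
For every $n$-component link $L$ and every $k$, $u_k(L)\le\Lambda(L)+2Z(L)+n$. In particular $u_k(L)\le n^2$ if all pairwise linking numbers vanish.
\end{theorem*}

The last $n$ crossing changes are self-crossing changes, one on each component. We show that such a change is needed only when the knot type of the component demands it. Let $\kappa_k(L)$ be the number of components of $L$ which are not $C_k$-trivial.

\begin{theorem}\label{thm:Ck}
For every link $L$ and every $k\ge2$,
\[\Lambda(L)+\kappa_k(L)\le u_k(L)\le\Lambda(L)+2Z(L)+\kappa_k(L).\]
\end{theorem}

The crossing changes in this theorem depend on $k$. Questions 1.11 and 1.12 of \cite{BDMV} ask whether, for links with vanishing linking numbers, a number of crossing changes depending only on $n$ suffices to kill all Milnor invariants at once, or even to reach a boundary link. The answer to both is yes.

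\begin{theorem}\label{thm:boundary}
For every link $L$, $\Lambda(L)\le B(L)\le\Lambda(L)+2Z(L)$. More precisely, $L$ becomes a boundary link after $|\lk(L_i,L_j)|$ crossing changes between each pair of components with nonzero linking number and two crossing changes between each remaining pair.
\end{theorem}

When $Z(L)=0$ the upper and lower bounds meet. The formula for $u_k$ below was known when $\kappa_k(L)=n$ \cite[Corollary 1.6]{BDMV}.

\begin{corollary}
If no pairwise linking number of $L$ is zero and $k\ge2$, then $u_k(L)=\Lambda(L)+\kappa_k(L)$ and $m_k(L)=B(L)=\Lambda(L)$.
\end{corollary}

The term $2Z(L)$ cannot be improved for any choice of linking numbers.

\begin{theorem}\label{thm:sharp}
Given integers $\ell_{ij}$ for $1\le i<j\le n$, there are a link $L$ with unknotted components and $\lk(L_i,L_j)=\ell_{ij}$, and a number $k_0$, such that
\[m_k(L)=u_k(L)=B(L)=\Lambda(L)+2Z(L)\qquad\text{for all }k\ge k_0.\]
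If every $\ell_{ij}$ is zero, one may take $k_0=\lceil n\log_2(20n^2)\rceil$.
\end{theorem}

Thus, among $n$-component links with vanishing linking numbers, the maximum of $B$ is exactly $n(n-1)$. So is the maximum of $m_k$ for $k\ge k_0$, which answers \cite[Question 1.1]{BDMV} in that range.

\subsection{Comparison with earlier work}

Theorem~\ref{thm:Ck} rests on the main idea of \cite{BDMV}, that a clasper can be absorbed into an existing crossing change (Lemma~\ref{lem:absorb}). We combine it with the IHX relation to dispense with self-crossing changes.

Theorem~\ref{thm:boundary} was known for $n=2$, where Amundsen, Anderson, Davis and Guyer \cite{AADG} deduce it by changing a crossing at each clasp of a C-complex. That method gives no bound for $n\ge3$, because the number of clasps grows with the triple linking number \cite{AADG,DLPP}. We replace the C-complex by a map from the link exterior to a $2$-complex with one $2$-cell for each crossing change. The role of bordism over $\Z^n$ is as in the work of Davis, Nagel, Orson and Powell \cite{DNOP}. The way we make preimages connected goes back to Stallings \cite{Sta} and Cochran \cite{Coc}.

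Theorem~\ref{thm:sharp} uses linking numbers in double branched covers, which are related to the $\eta$-function of Kojima and Yamasaki \cite{KY}. Such covers are a familiar source of bounds on crossing changes \cite{Lic,Kohn,CFP}. The point here is that Milnor invariants control these linking numbers modulo powers of $2$.

\subsection{What if the components are knotted?}

Following \cite{BDMV}, let $C(n,k)$ be the maximum of $u_k$ over all $n$-component links with vanishing linking numbers. Question 1.8 of that paper asks whether $C(n,k)=n^2$. For $k\ge4$ the lower bounds given there are $C(2,k)\ge3$, $C(3,k)\ge6$ and $C(n,k)\ge2\lceil n(n-2)/3\rceil+n$.

\begin{theorem}\label{thm:Cnk}
The numbers $C(n,k)$ satisfy the following.
\begin{enumerate}
\item (Theorem~\ref{thm:k3}) $C(n,3)=\lceil n^2/2\rceil$.
\item (Theorem~\ref{thm:k4}) $n^2-3n^{3/2}-n\le C(n,k)\le n^2$ for all $k\ge4$.
\item (Theorem~\ref{thm:sharp}) $n^2-n\le C(n,k)\le n^2$ for all $k\ge n\log_2(20n^2)$.
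\item (Theorem~\ref{thm:small}) $C(2,k)=4$ and $C(3,k)=9$ for all $k\ge11$.
\end{enumerate}
\end{theorem}

In particular $C(n,k)\sim n^2$ for each fixed $k\ge4$. We do not determine $C(n,k)$ exactly when $n\ge4$ and $k\ge4$. For large $k$ a gap of $n$ remains, and it is due entirely to knotted components.

\subsection{Outline of the paper}

Section~\ref{sec:claspers} collects the clasper calculus we need. Theorems~\ref{thm:Ck} and~\ref{thm:boundary} are proved in Sections~\ref{sec:Ck} and~\ref{sec:boundary}. Section~\ref{sec:covers} gives the lower bounds which come from branched covers, and Section~\ref{sec:four} gives the lower bound for fixed $k$.

\section{Claspers and patterns of crossing changes}\label{sec:claspers}

Links are ordered and oriented, and $X_L$ is the exterior of $L$. We use the terminology of \cite{Hab}. A \emph{tree} is a simple tree clasper, and $L^F$ is the result of surgery on $L$ along a forest $F$. A leaf has \emph{color} $i$ if it meets $L_i$. A \emph{fork} is a pair of leaves adjacent to the same node.

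Recall that $C_k$-equivalence passes to sublinks, and preserves Milnor invariants of length at most $k$ and finite type invariants of degree less than $k$ \cite{Hab}. Two links are $C_2$-equivalent exactly when they have the same linking numbers \cite{MN}.

Any sequence of crossing changes can be performed by a forest of degree one trees. Its \emph{pattern} records the number $w_{ij}$ of crossing changes between components $i\ne j$, and the number $s_i$ of self-crossing changes on component $i$. The \emph{standard pattern} for $L$ has every $s_i=0$ and
\[w_{ij}=\begin{cases}|\lk(L_i,L_j)|&\text{if }\lk(L_i,L_j)\ne0,\\2&\text{otherwise.}\end{cases}\]
It consists of $\Lambda(L)+2Z(L)$ crossing changes. As in \cite{BDMOV}, we study patterns by means of graphs. The \emph{gap graph} $H$ of a pattern has vertices $1,\dots,n$ and an edge $ij$ whenever $w_{ij}=0$. We write $|H|$ for its number of edges and $d_i$ for the degree of $i$.

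Up to homotopy, a tree in $S^3$ is determined by its shape, the colors of its leaves, their cyclic order on each component, and a sign. These data do not depend on the link. For $m\ge2$ let $\A_m$ be the abelian group generated by homotopy classes of degree $m$ trees, modulo the AS and IHX relations and the relation that a half twist in an edge changes the sign. We use the following result of Habiro \cite[Theorems 4.3 and 4.7]{Hab}; for the AS and IHX relations see \cite{CT} and \cite[Section 3.2]{MY}.

\begin{theorem}\label{thm:action}
Surgery defines an action $[J]\mapsto[J]\cdot\alpha$ of $\A_m$ on the set of $C_{m+1}$-equivalence classes of $n$-component links. The orbits are the $C_m$-equivalence classes.
\end{theorem}

The next lemma is the inductive step in the proof of \cite[Theorem 1.3]{BDMV}. We recall the argument because we will also need its last assertion.

\begin{lemma}[\cite{BDMV}]\label{lem:absorb}
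Let $F$ be a forest of degree one trees for $L$, and let $c\in F$ have leaves of colors $i$ and $j$, possibly equal. If $T\in\A_m$ is a tree with a fork of colors $i$ and $j$, then $[L^F]\cdot T=[L^{F'}]$ for some forest $F'$ with the same pattern as $F$.

If $m=2$ and the third leaf of $T$ has color $h\ne i,j$, then $F'$ is obtained by pushing the edge of $c$ once across $L_h$, along any path we like.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:action} we are free to choose the embedding of $T$. Place the leaves of the fork next to the leaves of $c$, and let the two edges of the fork run parallel to the edge of $c$. Place the other leaves so as to obtain the required cyclic orders, and correct the sign by a half twist in the third edge at the node of the fork.

Let $T'$ be the clasper obtained from $T$ by replacing the fork and its node by one disk-leaf which meets only the edge of $c$, in one point. Habiro's moves 6 and 12 \cite[Proposition 2.7]{Hab}, applied as in \cite[Section 3]{BDMV}, give $L^{F\cup T}=L^{F\cup T'}$. Since one leaf of $T'$ misses $L$, surgery on $T'$ does not change $L$. It carries $F$ to a forest $F'$ with the same pattern, and $L^{F\cup T'}=L^{F'}$.

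If $m=2$, then $T'$ is a degree one clasper joining the edge of $c$ to $L_h$, along a path which we were free to choose.
\end{proof}

Since $-T$ has the same forks as $T$, the lemma applies equally to any integral combination of trees whose forks are matched by elements of $F$.

\begin{lemma}\label{lem:fork}
The group $\A_m$ is generated by trees whose leaves all have one color, together with trees having a fork of two different colors.
\end{lemma}

\begin{proof}
Let $T$ be a tree with at least two colors. As $T$ has at least three leaves, we may choose a root leaf so that the other $m$ leaves still have at least two colors. Keep the positions of all leaves fixed. Modulo AS and IHX, rooted trees on these leaves form the multilinear part of the free Lie ring on $m$ generators, one for each leaf other than the root.

Let $I$ be the ideal generated by the brackets of two generators of different colors. The quotient by $I$ is the direct sum of the free Lie rings on the separate colors, so $T$ lies in $I$. The multilinear part of $I$ is spanned by trees with a fork of two different colors.
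\end{proof}

\section{Crossing changes between distinct components}\label{sec:Ck}

\begin{proposition}\label{prop:split}
Let $S$ be the split union of the components of $L$. For every $k\ge2$, crossing changes of the standard pattern turn $L$ into a link $C_k$-equivalent to $S$.
\end{proposition}

\begin{proof}
We induct on $k$. For $k=2$ it is enough to kill the linking numbers, using two cancelling crossing changes for each pair whose linking number is already zero.

Suppose that $F$ has the standard pattern and $L^F$ is $C_k$-equivalent to $S$. By Theorem~\ref{thm:action} and Lemma~\ref{lem:fork}, the $C_{k+1}$-class of $L^F$ is
\[[L^F]=[S]\cdot(\alpha+\alpha_1+\dots+\alpha_n),\]
where $\alpha$ is a combination of trees with a fork of two different colors and $\alpha_i$ is a combination of trees of color $i$ alone. Every $w_{ij}$ is positive, so Lemma~\ref{lem:absorb} gives a forest $F'$ of the standard pattern with
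\[[L^{F'}]=[L^F]\cdot(-\alpha)=[S]\cdot(\alpha_1+\dots+\alpha_n).\]

Embed the trees of $\alpha_i$ in a splitting ball around the $i$th component of $S$. This shows that $L^{F'}$ is $C_{k+1}$-equivalent to a split union of knots $K_1,\dots,K_n$. The forest $F'$ contains no self-crossing changes, so the $i$th component of $L^{F'}$ is isotopic to $L_i$. Hence each $K_i$ is $C_{k+1}$-equivalent to $L_i$, and $L^{F'}$ is $C_{k+1}$-equivalent to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ck}]
Each of the $\kappa_k(L)$ components which are not $C_k$-trivial needs a self-crossing change, and the linking numbers need $\Lambda(L)$ other crossing changes. This is the lower bound. By \cite{OTY}, one self-crossing change on each of those components makes it $C_k$-trivial. Now apply Proposition~\ref{prop:split}.
\end{proof}

When $k=3$, about half of the pairs of components can be left alone.

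\begin{theorem}\label{thm:k3}
$C(n,3)=\lceil n^2/2\rceil$.
\end{theorem}

\begin{proof}
Let $L$ have vanishing linking numbers, so that it is $C_2$-trivial. Divide its components into two classes of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Let $F$ consist of a nugatory self-crossing change on each component and two cancelling crossing changes for each pair in the same class. Then $F$ has $\lfloor n/2\rfloor^2+\lceil n/2\rceil^2=\lceil n^2/2\rceil$ elements. Two of the three leaves of a degree two tree have colors in the same class, and they form a fork. By Lemma~\ref{lem:absorb}, some forest with the pattern of $F$ makes $L$ $C_3$-trivial.

Conversely, take a link with vanishing linking numbers whose components are trefoils and whose triple linking numbers are all nonzero. Any sequence making it $C_3$-trivial has every $s_i\ge1$ and every $w_{ij}$ even. Triple linking numbers are link homotopy invariants, so the gap graph has no triangle. By Mantel's theorem $|H|\le\lfloor n^2/4\rfloor$. The sequence therefore has length at least $n^2-2\lfloor n^2/4\rfloor=\lceil n^2/2\rceil$.
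\end{proof}

\section{Crossing changes and boundary links}\label{sec:boundary}

We prove Theorem~\ref{thm:boundary} by comparing $L$ with a model link for which the conclusion is obvious. Let $U$ be the unlink, bounding disjoint disks $\Delta_1,\dots,\Delta_n$.

\begin{lemma}\label{lem:model}
There is a forest $F$ for $U$, with the standard pattern for $L$, such that:
\begin{enumerate}
\item for each $j<l$, some $c_{jl}\in F$ joins $U_j$ to $U_l$ by an edge which misses $\Delta_j,\dots,\Delta_n$;
\item $L$ is obtained from $M=U^F$ by a sequence of surgeries, each along a framed link whose components are null-homologous in the link exterior.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a forest $F_0$ with the standard pattern, whose edges miss all the disks, so that $U^{F_0}$ has the linking numbers of $L$. For each $j<l$ single out an element $c_{jl}$. Up to $C_3$-equivalence, $[L]=[U^{F_0}]\cdot(\alpha+\alpha')$, where $\alpha$ consists of degree two trees with three different colors and $\alpha'$ of degree two trees with a repeated color.

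Use Lemma~\ref{lem:absorb} to absorb each tree of $\alpha$, with colors $h<j<l$, into $c_{jl}$. We push the edge of $c_{jl}$ along a path which misses the disks, so its only new intersections are with $\Delta_h$. The resulting forest $F$ satisfies (1), and $[L]=[M]\cdot\alpha'$.

Each tree of $\alpha'$ has a fork of one color. Applying Lemma~\ref{lem:absorb} to nugatory self-crossing changes on $M$, we see that $L$ is related to $M$ by self-crossing changes and $C_3$-equivalence. A self-crossing change is a surgery on a null-homologous circle. Moreover $C_3$-equivalence is generated by clasp-pass moves \cite{Hab,MY2}. In such a move two antiparallel strands of one component pass across two antiparallel strands of a component. This is surgery on a Hopf link whose components encircle the two pairs of strands, and so are null-homologous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
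The lower bound is clear. Let $F$ and $M$ be as in Lemma~\ref{lem:model}.

\smallskip\noindent\emph{Step 1: A $2$-complex with abelian fundamental group.}
Let $R$ be a wedge of circles $x_1,\dots,x_n$. The disks $\Delta_i$ give a Pontryagin--Thom map $\phi\colon X_U\to R$ which projects the $i$th boundary torus onto $x_i$.

For $c\in F$, let $B_c$ be a regular neighborhood of $c$. Inside this ball, $U$ is recovered from $M$ by a crossing change along an arc joining the two strands of $M$. Let $N$ be the union of a tubular neighborhood of $M$ with a $1$-handle $D^2\times I$ along each of these arcs. Each crossing change pushes a finger of $M$ through a handle, so we may assume that a tubular neighborhood of $U$ lies in the interior of $N$. Let $r_c=\partial D^2\times\{1/2\}$ be the belt circle of the handle. It encircles the finger. Thus, in the free group $\pi_1(B_c\setminus U)$ of rank two, $r_c$ is the commutator of a free basis.

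Form $K^\circ$ from $R$ by attaching one end of an annulus along each loop $\phi(r_c)$. Form $K$ by capping the free end of each annulus with a disk $D_c$. Regard $\phi$ as a map to $K^\circ$, which deformation retracts to $R$. After a homotopy supported near $\partial N$, the map $\phi$ projects the side of each handle onto $\partial D_c$. The restriction of $\phi$ to the complement of $N$ therefore extends to a map
\[f_M\colon X_M\to K\]
which projects each handle onto its disk $D_c$.

The image of $\pi_1(B_c\setminus U)$ in $\pi_1(K)$ is abelian. Take $c=c_{jl}$ and use Lemma~\ref{lem:model}(1). We find that $x_j$ commutes in $\pi_1(K)$ with $gx_lg^{-1}$, for some word $g$ in $x_1,\dots,x_{j-1}$. By induction on $j$, every $x_j$ is central. So $\pi_1(K)\cong\Z^n$.

\smallskip\noindent\emph{Step 2: A map $X_L\to K$ with the same boundary values.}
Attach cells of dimension at least three to $K$ to obtain an aspherical complex $E$. The traces of the surgeries in Lemma~\ref{lem:model}(2) form a bordism rel boundary from $X_M$ to $X_L$. It is built from $2$-handles attached along null-homologous curves. Since $\pi_1(E)$ is abelian, $f_M$ extends over this bordism as a map to $E$. We obtain $f\colon X_L\to E$, equal to $f_M$ on $\partial X_L=\partial X_M$, with
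\[f_*[X_L,\partial X_L]=(f_M)_*[X_M,\partial X_M]=0\in H_3(E,K).\]

The pair $(E,K)$ is $2$-connected. So the only obstruction to deforming $f$ into $K$ rel boundary lies in the twisted cohomology group $H^3(X_L,\partial X_L;\pi_3(E,K))$. By Poincar\'e duality this is the group of coinvariants of $\pi_3(E,K)$ under $\pi_1(X_L)$. The meridians show that $\pi_1(X_L)\to\pi_1(K)$ is onto. The relative Hurewicz theorem therefore identifies these coinvariants with $H_3(E,K)$, and the obstruction with $f_*[X_L,\partial X_L]$. Hence we may assume that $f$ maps into $K$.

\smallskip\noindent\emph{Step 3: Making preimages connected.}
Embed a wedge of $n$ circles in the interior of $X_L$ whose images represent $x_1,\dots,x_n\in\pi_1(K)$. Homotope $f$ rel boundary so that it maps this wedge homeomorphically onto $R$. Keeping $f$ fixed on the wedge and on the boundary, make it transverse to the center $p_c$ of each $D_c$.

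Exactly two points of $\partial X_L$ map to $p_c$. So the oriented $1$-manifold $Y_c=f^{-1}(p_c)$ consists of one arc and some circles. Put $Y=\bigcup_cY_c$ and $K'=K\setminus\bigcup_c\{p_c\}\simeq R$. Because of the wedge, $\pi_1(X_L\setminus Y)\to\pi_1(K')$ is onto.

Suppose that $Y_c$ contains a circle. Choose $q\in D_c$ close to $p_c$, and two points of $f^{-1}(q)$, one beside the arc and one beside the circle. Join them by an embedded path $\gamma$ in $X_L\setminus Y$ which misses the wedge. By the surjectivity just noted, we can choose $\gamma$ so that the loop $f\circ\gamma$ is null-homotopic in $K'$. After a homotopy which does not change $Y$, the map $f$ is constant on $\gamma$.

Extend $\gamma$ by short segments to $Y_c$. A thin ball $Q$ around the extended path is mapped into the interior of $D_c$ and meets $Y$ in two short arcs. Replace these arcs so as to form an oriented band sum along $\gamma$. The map $f|_{\partial Q}$ extends to a map $Q\to\operatorname{int}D_c$ for which the two new arcs are the transverse preimage of $p_c$. This follows from the Pontryagin--Thom construction, since a map from a punctured sphere to a circle is determined up to homotopy by its degrees around the punctures.

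This modification removes one circle and does not disturb the wedge or the boundary. Repeating it, we arrange that every $Y_c$ is an arc. After a last homotopy rel boundary, $f$ projects a $1$-handle $Y_c\times D_c$ onto $D_c$ for each $c$, and maps the rest of $X_L$ into $K^\circ$.

\smallskip\noindent\emph{Step 4: The crossing changes.}
Let $N'$ be the union of the tubular neighborhood of $L$ with these handles. The identification of the tubular neighborhoods of $M$ and $L$ extends over the handles to a homeomorphism $h\colon N\to N'$ with $f\circ h=\phi$ on $\partial N$. Put $L'=h(U)$. It is obtained from $L=h(M)$ by one crossing change for each handle, that is, by crossing changes of the standard pattern.

Define a map $X_{L'}\to K^\circ$ to be $f$ outside $N'$ and $\phi\circ h^{-1}$ inside $N'$, and compose it with the retraction onto $R$. The result projects the $i$th boundary torus onto $x_i$. Take the preimage of a regular value on each circle of $R$ and discard closed components. These are disjoint Seifert surfaces for the components of $L'$.
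\end{proof}

\section{Double branched covers and sharpness}\label{sec:covers}

Let $J$ be a link and fix an index $i$. Let $\Sigma$ be the double cover of $S^3$ branched along $J_i$. The order $\det(J_i)$ of $H_1(\Sigma)$ is odd, so linking numbers in $\Sigma$ lie in the ring $\Z_{(2)}$ of fractions with odd denominator. All congruences below are in this ring.

Let $S$ be a set of indices $j\ne i$ with $\lk(J_i,J_j)=0$. For $j\in S$ the component $J_j$ has two lifts $J_j^+$ and $J_j^-$. Define a symmetric matrix $\lambda=\lambda^i(J)$, indexed by $S$, by
\[\lambda_{jj}=-2\lk(J_j^+,J_j^-),\qquad\lambda_{jl}=\lk(J_j^+,J_l^+)-\lk(J_j^+,J_l^-)\quad(j\ne l).\]
We use freely that the deck transformation preserves linking numbers, and that
\[\lk(x^+,y^+)+\lk(x^+,y^-)=\lk(x,y)\]
for disjoint curves $x,y$ which lift. For example, the second formula for $\lambda$ agrees with the first when it is applied to $J_j$ and its zero-framed longitude.

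\begin{lemma}\label{lem:vanish}
If the Milnor invariants of $J$ of length at most $k$ vanish, where $k\ge2$, then $\lambda^i(J)\equiv0\pmod{2^{k-1}}$.
\end{lemma}

\begin{proof}
Fix $l\in S$ and let $\pi=\pi_1(X_J)$. If $g\in\pi$ has even linking number with $J_i$, let $\tilde g$ be its lift at a fixed base point and set $\psi(g)=\lk(\tilde g,J_l^+)-\lk(\tilde g,J_l^-)$. This is a homomorphism on a subgroup of index two. For a meridian $x$ of $J_i$ we have $\psi(xgx^{-1})=-\psi(g)$, and in particular $\psi(x^2)=0$.

Hence $g\mapsto(t\mapsto t+\psi(g))$ and $x\mapsto(t\mapsto-t)$ define a homomorphism from $\pi$ to the group of maps $t\mapsto\pm t+a$ of $\Z_{(2)}$. The $k$th lower central subgroup of this group consists of the translations by $2^{k-1}\Z_{(2)}$. By hypothesis the longitudes lie in the $k$th lower central subgroup of $\pi$ \cite{Mil}. The longitude of $J_j$ has $\psi=\pm\lambda_{jl}$.
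\end{proof}

The \emph{sign} $\eps$ of a crossing change is $+1$ if it makes a negative crossing positive, and $-1$ otherwise. Smoothing a self-crossing splits its component into two \emph{lobes}. If the component has linking number zero with $J_h$, then the lobes have linking numbers $\pm a(h)$ with $J_h$. In the next lemma we carry the labels of the lifts along through the crossing change.

\begin{lemma}\label{lem:change}
Let $J'$ be obtained from $J$ by one crossing change, of sign $\eps$.
\begin{enumerate}
\item If it is between distinct $j,l\in S$, then $\lambda_{jl}=\lambda_{lj}$ changes by $\pm1$ and the other entries are unchanged.
\item If it is a self-crossing change on $j\in S$, then $\lambda$ is unchanged when $a(i)$ is even. When $a(i)$ is odd, $\lambda_{jj}$ changes by $-4\eps$ and the other entries are unchanged.
\item If it is a self-crossing change on $i$, then there is a vector $v\in\Z_{(2)}^S$ with $v_j\equiv a(j)\pmod2$ such that
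\[\lambda^i(J')-\lambda^i(J)=\pm4\,\frac{\det(J_i)}{\det(J'_i)}\,vv^T.\]
\end{enumerate}
Crossing changes involving a component outside $S\cup\{i\}$ have no effect.
\end{lemma}

\begin{proof}
In cases (1) and (2) the crossing change lifts to two crossing changes of sign $\eps$, exchanged by the deck transformation. In case (1) exactly one of them involves $J_j^+$. In case (2) both are between $J_j^+$ and $J_j^-$ if $a(i)$ is odd, and both are self-crossing changes if $a(i)$ is even.

In case (3) the change is $\pm1$ surgery on the boundary $\gamma$ of a disk which meets $J$ in two points of $J_i$ with opposite signs. The new cover is obtained from $\Sigma$ by surgery on the lifts $\gamma^\pm$. Their linking matrix has the form $A=\left(\begin{smallmatrix}p&q\\q&p\end{smallmatrix}\right)$, where $p+q=\pm1$ is the surgery coefficient.

Surgery multiplies the order of $H_1$ by $|\det A|$, so $p-q=\pm\det(J_i')/\det(J_i)$. It changes $\lk(x,y)$ by $-\mathbf x^TA^{-1}\mathbf y$, where $\mathbf x$ and $\mathbf y$ list the linking numbers of $x$ and $y$ with $\gamma^\pm$; see \cite{PY}. Put $v_j=\lk(\gamma^+,J_j^+)$. The vector belonging to $J_j^\pm$ is $\pm(v_j,-v_j)$, on which $A$ acts by $p-q$. Therefore
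\begin{equation}\label{eq:rankone}
\lambda^i(J')-\lambda^i(J)=-\frac{4}{p-q}\,vv^T.
\end{equation}

It remains to find the parity of $v_j$. Let $e$ be the arc in the disk joining its two points on $J_i$. The disk lifts to an annulus, so $\gamma^+$ is parallel to the preimage $\tilde e$ of $e$. A lobe is the union of $e$ and an arc of $J_i$. The preimage of a Seifert surface for the lobe is a mod $2$ chain with boundary $\tilde e$. It meets $J_j^+$ once for each point in which the surface meets $J_j$. So $v_j\equiv a(j)\pmod 2$.
\end{proof}

We construct our examples by adjusting one entry of one matrix at a time.

\begin{lemma}\label{lem:W}
Suppose that $\lk(J_i,J_j)=0$, and let $\eps=\pm1$. There is a self-crossing change $W_{ij}^\eps$ on $J_i$, of sign $\eps$ and with $a(j)=\pm2$, which preserves the knot type of $J_i$. It changes $\lambda^i_{jj}$ by $\pm16$, with sign depending only on $\eps$. It changes no other entry of any of the matrices $\lambda^1,\dots,\lambda^n$.
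\end{lemma}

\begin{proof}
Start with a nugatory crossing change in a small ball on $J_i$, with $\gamma$ and $e$ as above. Pass $e$ twice through $J_j$, by two parallel finger moves in the same direction. If we forget $J_j$, then $\gamma$ still bounds a disk missing $J_i$. So the knot type of $J_i$ is preserved, $q=0$, and $p=\pm1$ is determined by $\eps$.

The two finger moves make $v_j=\pm2$ and leave the other coordinates of $v$ equal to zero. Now \eqref{eq:rankone} gives the effect on $\lambda^i$. One lobe has even linking number with every other component, so by Lemma~\ref{lem:change} the other matrices are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $u$ be the value of $\Lambda+2Z$ for the given linking numbers. Start with the closure of a pure braid having these linking numbers. For each ordered pair $(i,j)$ with linking number zero, perform $W_{ij}^+$ a total of $t$ times. The resulting link $L$ has unknotted components, so the matrices $\lambda^i(L)$ are integral. Only their diagonal entries depend on $t$, and these tend to infinity in absolute value.

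Fix $t$ so large that $\lambda^i(L)+P$ is strictly diagonally dominant for every $i$, every $S$, and every integer matrix $P$ whose absolute row sums are at most $4u$. These finitely many matrices have nonzero determinants. Choose $k_0\ge2$ so that $2^{k_0-1}$ exceeds the absolute values of all these determinants.

Let $k\ge k_0$, and suppose that at most $u$ crossing changes turn $L$ into a link $L'$ whose Milnor invariants of length at most $k$ vanish. Every edge of the gap graph $H$ is a pair with linking number zero. Fix $i$, and let $S$ be the set of its neighbors in $H$. By Lemma~\ref{lem:change},
\[\lambda^i(L')=\lambda^i(L)+P+Q,\]
where $P$ is as above and $Q$ has rank at most $s_i$. By Lemma~\ref{lem:vanish},
\[\det Q\equiv\pm\det(\lambda^i(L)+P)\not\equiv0\pmod{2^{k-1}}.\]
Hence $Q$ has full rank, and $s_i\ge d_i$.

A pair with linking number zero which is not an edge of $H$ receives at least two crossing changes. So the total number of crossing changes is at least
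\[\Lambda(L)+2\bigl(Z(L)-|H|\bigr)+\sum_id_i=u.\]
Thus $m_k(L)\ge u$. Theorems~\ref{thm:Ck} and~\ref{thm:boundary} give $u_k(L)\le u$ and $B(L)\le u$.

If all linking numbers vanish, start with the unlink and take $t=n^2$. Then $\lambda^i(L)$ is diagonal with entries $\pm16n^2$, and $4u<4n^2$. The determinants are at most $(20n^2)^{n-1}$ in absolute value, so $k_0=\lceil n\log_2(20n^2)\rceil$ suffices.
\end{proof}

\subsection{Two and three components}

Knotted components do not improve the rank estimate above, but they do constrain the determinant of $Q$. We combine this with the Sato--Levine invariant $\beta$ of a $2$-component link with linking number zero, which we normalize to be the coefficient of $z^3$ in the Conway polynomial. It is a $C_4$-equivalence invariant. A self-crossing change of sign $\eps$ on either component changes $\beta$ by $-\eps a^2$, where $\pm a$ are the linking numbers of the lobes with the other component. This is Jin's formula \cite{Jin}; it follows from the skein relation and \cite{Hos}.

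\begin{theorem}\label{thm:small}
If $k\ge11$, then $C(2,k)=4$ and $C(3,k)=9$.
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:Ck}. For the lower bounds, let $\sigma$ be the pure braid whose closure is the Borromean rings, and start with the closure of $\sigma^{1024}$. Its $2$-component sublinks are trivial. In the cover branched along any component, the other two lift to the closure of the $1024$th power of a pure braid. So each $\lambda^i$ is divisible by $2^{10}$.

Tie a local trefoil into each component, which does not affect $\lambda^i$ or $\beta$. Then, for each $i<j$, perform $W^+_{ij}$ eight times and $W^-_{ji}$ eight times. The resulting link $L$ has trefoil components, vanishing linking numbers and nonzero triple linking number. Each $2$-component sublink has $\beta=0$, and
\[\tfrac14\lambda^i(L)\equiv\operatorname{diag}(\pm32,\pm32)\pmod{2^8}.\]

Consider a sequence of crossing changes which turns $L$, or $L_1\cup L_2$, into a $C_k$-trivial link. Every $s_i\ge1$ and every $w_{ij}$ is even. Fix $i$ and let $S$ be its set of neighbors in $H$. For $j\in S$, let $b_j$ be the sum of the signs of those self-crossing changes on $j$ for which $a(i)$ is odd. Lemmas~\ref{lem:vanish} and~\ref{lem:change} give
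\begin{equation}\label{eq:gram}
\operatorname{diag}(\pm32-b_j)+P\equiv\sum_{r=1}^{s_i}\theta_r\,v_rv_r^T\pmod{2^8}.
\end{equation}
Here $P$ has zero diagonal, and $P_{jl}$ is a sum of $w_{jl}$ terms $\pm\frac14$. Also $\theta_r=\pm\delta_{r-1}/\delta_r$, where $\delta_0,\dots,\delta_{s_i}$ are the successive determinants of the $i$th component. We have $\delta_0=3$. We have $\delta_{s_i}\equiv\pm1\pmod8$, because a $C_3$-trivial knot has Arf invariant zero \cite{Lev}.

For a nonzero rational number $y$, set $\chi(y)=1$ if the odd part of $y$ is $\pm1$ modulo $8$, and $\chi(y)=-1$ otherwise. This is a multiplicative character, and $\chi(\theta_1\cdots\theta_{s_i})=-1$. A direct check shows:
\begin{equation}\label{eq:chi}
\text{if $b\in\{0,\pm1,\pm2,\pm4\}$ and $y\equiv\pm32-b\pmod{2^8}$, then $2^6\nmid y$ and $\chi(y)=1$.}
\end{equation}

\begin{claim*}
If $ij$ is an edge of $H$ and $s_i=1$, then $s_j\ge4$. If $s_j=4$, then exactly three of the self-crossing changes on $j$ have $a(i)$ odd. These three have one sign and the fourth has the other.
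\end{claim*}

Suppose that $s_j\le4$. The $(j,j)$ entry on the right of \eqref{eq:gram} is $\theta_1$ times a square, so it is zero or has $\chi=-1$. By \eqref{eq:chi}, $b_j=\pm3$. Hence exactly three self-crossing changes on $j$ have $a(i)$ odd, and they have a common sign $\eps$.

The invariant $\beta$ of components $i$ and $j$ vanishes at the start and at the end. Jin's formula therefore gives
\[\eps(a_1^2+a_2^2+a_3^2)+\eps_4a_4^2+\eps'a'^2=0.\]
Here $a_1,a_2,a_3$ are odd, $a_4$ is even, and the last term comes from the change on $i$. The fourth term is absent if $s_j=3$. Reducing modulo $4$ shows that $a'$ is odd and $\eps'=\eps$. The sum can then vanish only if the fourth term is present and $\eps_4=-\eps$. This proves the claim.

It follows that $s_i+s_j\ge4$ for every edge $ij$ of $H$. Thus each $2$-component sublink receives at least four crossing changes, and $C(2,k)=4$.

Now consider all three components. The graph $H$ is not a triangle, since the triple linking number is nonzero. If $|H|=0$, there are at least $6+3$ crossing changes. If $|H|=1$, there are at least $4+4+1$.

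So let $H$ be the path with edges $ij$ and $il$, and suppose that there are at most eight crossing changes. Since $s_i+s_j+s_l\ge5$, we have $w_{jl}=2$ and $s_i+s_j+s_l\le6$. By the claim, $(s_j,s_i,s_l)$ is $(2,2,2)$ or $(1,4,1)$. Consider \eqref{eq:gram} at the middle vertex $i$. The entry $P_{jl}\in\{0,\pm\frac12\}$ must lie in $\Z_{(2)}$, so $P=0$.

In the case $(2,2,2)$, the determinant of the right side of \eqref{eq:gram} is $\theta_1\theta_2$ times a square. On the other hand it equals $yy'-2^{16}x^2$, where $x\in\Z_{(2)}$ and $y,y'$ are as in \eqref{eq:chi}. This number is nonzero and has $\chi=1$, a contradiction.

In the case $(1,4,1)$, apply the claim to each end of the path. The three self-crossing changes on $i$ which share a sign are exactly those with $a(j)$ odd, and also exactly those with $a(l)$ odd. By Lemma~\ref{lem:change}(3), the $(j,l)$ entry on the right of \eqref{eq:gram} is odd. This contradicts $P=0$.
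\end{proof}

\section{Milnor invariants of length four and a lower bound for fixed $k$}\label{sec:four}

We finish by showing that invariants of length four already force almost $n^2$ crossing changes. Let $\HH(n)$ be the group of string links up to link homotopy, with pure braid generators $A_{jl}=A_{lj}$ and lower central series $\Gamma_r$. We use the following facts from \cite{HL}; see also \cite[Section 3]{BDMOV}.

The group $\HH(n)$ is nilpotent of class $n-1$, and its elements are distinguished by their Milnor invariants with distinct indices. Deleting strand $j$ is a split surjection onto $\HH(n-1)$, whose kernel is the reduced free group on the $A_{ji}$. This kernel records the class of strand $j$ in the complement of the others. Consequently a crossing change between strands $j<l$ multiplies a string link by $gA_{jl}^{\pm1}g^{-1}$, where $g$ is a word in the $A_{ji}$.

Write $c\in jl$ if $c$ is a crossing change between components $j$ and $l$.

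\begin{lemma}\label{lem:cycle}
Let $L$ have vanishing linking and triple linking numbers. Suppose that a sequence of crossing changes makes all of its $4$-component sublinks homotopy trivial. Then there are signs $\eps_c$ and integers $a_c(i)$ with the following property. For every $4$-cycle $(j,i,l,h)$ of the gap graph,
\[\mu_{jilh}(L)=\eta\sum_{c\in jl}\eps_c\,a_c(i)a_c(h)+\eta'\sum_{c\in ih}\eps_c\,a_c(j)a_c(l),\]
where the integers $\eta$ and $\eta'$ depend only on the four indices. Moreover the sums of $\eps_c$, of $\eps_ca_c(i)$ and of $\eps_ca_c(h)$ over $c\in jl$ all vanish, and likewise for the diagonal $ih$.
\end{lemma}

\begin{proof}
Write the final link as the closure of a string link, and undo the crossing changes inside the string link. This produces a string link with closure $L$. Each crossing change $c\in jl$, with $j<l$, contributes a factor $g_cA_{jl}^{\eps_c}g_c^{-1}$. Let $a_c(i)$ be the exponent sum of $A_{ji}$ in $g_c$.

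Fix a $4$-cycle and delete all other strands. What remains is an element $\sigma\in\HH(4)$ which is the product of the factors belonging to the two diagonals. Let $G$ be the subgroup generated by $A_{jl}$, $A_{ih}$ and $\Gamma_2$. Let $G_0$ be the kernel of $\mu_{jilh}$ on the central subgroup $\Gamma_3\cong\Z^2$.

We claim that $G/G_0$ is abelian. Conjugating by a braid, we may assume that $(j,i,l,h)=(1,2,3,4)$. Put $x_a=A_{a4}$. The element $z=[[x_1,x_3],x_2]$ lies in $G_0$, as its Magnus expansion has no term $X_1X_2X_3$. Modulo $\Gamma_3$, the group $\Gamma_2$ is generated by the four Borromean elements. The commutator of $A_{13}$ or $A_{24}$ with one of these is trivial if only three strands are involved, since $\HH(3)$ has class two. In the other cases the pure braid relations show that it is $z^{\pm1}$. The same relations give $[A_{13},A_{24}]=z^{\pm1}$. Since $[\Gamma_2,\Gamma_2]=1$, the claim follows.

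Return to the original labels, with $j<l$, and write $G/G_0$ additively. Conjugation by $A_{ji}$ and by $A_{jh}$ gives commuting automorphisms $1+X$ and $1+X'$ of this group. We have $X^2A_{jl}=X'^2A_{jl}=0$, again because only three strands are involved. So for $c\in jl$,
\[g_cA_{jl}g_c^{-1}=A_{jl}+a_c(i)\,XA_{jl}+a_c(h)\,X'A_{jl}+a_c(i)a_c(h)\,XX'A_{jl}.\]
There is a similar formula for the other diagonal.

Add these expressions with the signs $\eps_c$ to obtain $\sigma$. The coefficient of $A_{jl}$ is a linking number of $L$, so it vanishes. The coefficients of $XA_{jl}$ and $X'A_{jl}$ are then triple linking numbers up to sign, so they vanish too. The same holds for $ih$. The two remaining terms lie in $\Gamma_3/G_0$, and applying $\mu_{jilh}$ gives the formula.
\end{proof}

\begin{theorem}\label{thm:k4}
For every $n$ there is an $n$-component link with vanishing linking numbers such that at least $n^2-3n^{3/2}-2n$ crossing changes between distinct components are needed to make all of its $4$-component sublinks homotopy trivial. Consequently $C(n,k)\ge n^2-3n^{3/2}-n$ for all $k\ge4$.
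\end{theorem}

\begin{proof}
We may assume $n\ge4$. Stack one element of $\Gamma_3\HH(4)\cong\Z^2$ on each set of four strands and take the closure $L$. Its linking and triple linking numbers vanish. Its length four invariants with distinct indices form an arbitrary vector $\mathbf m\in\Z^{2\binom n4}$. We will choose $\mathbf m$ outside finitely many proper algebraic subsets. To begin with, require that no $4$-component sublink be homotopy trivial.

Consider a sequence of crossing changes as in the statement, with $W<n^2$ changes between distinct components. Its gap graph $H$ contains no complete graph on four vertices, so different $4$-cycles of $H$ have different vertex sets. Each $w_{jl}$ is even. Put $e_{jl}=\max(w_{jl}-2,0)$. For a set $V$ of vertices, let $H_V$ be the induced subgraph and put
\[\Phi(V)=2|H_V|-\sum_{\{j,l\}\subset V}e_{jl}.\]
Then $W=n(n-1)-\Phi(\{1,\dots,n\})$. It suffices to show that $\Phi(V)\le3n^{3/2}+n$ for every $V$.

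Let $q$ be the number of $4$-cycles in $H_V$, and let $d_{jl}$ be the number of common neighbors of $j$ and $l$ in $H_V$. We first show that $\mathbf m$ can be chosen so that, for all such sequences and all $V$,
\begin{equation}\label{eq:count}
q\le\sum_{\{j,l\}\subset V}e_{jl}\,d_{jl}.
\end{equation}

Suppose that $w_{jl}>0$, and give $\Q^{w_{jl}}$ the bilinear form $\sum_{c\in jl}\eps_cy_cy'_c$. The vector $\mathbf1=(1,\dots,1)$ is isotropic. By Lemma~\ref{lem:cycle}, each vector $(a_c(i))_{c\in jl}$ which occurs in a $4$-cycle is orthogonal to $\mathbf1$. The formula of the lemma depends only on its class in $\mathbf1^\perp/\Q\mathbf1$, a space of dimension $e_{jl}$.

So the $q$ Milnor invariants attached to the $4$-cycles of $H_V$ lie in the image of a polynomial map in $\sum e_{jl}d_{jl}$ variables. These invariants are independent linear functions of $\mathbf m$. If \eqref{eq:count} fails, then $\mathbf m$ lies in a proper algebraic subset determined by the $w_{jl}$, the signs and $V$. There are finitely many such subsets, and we choose $\mathbf m$ outside all of them.

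Now let $V$ be a smallest set on which $\Phi$ is maximal. We may assume that $V$ is nonempty. Let $d_j$ now denote the degree of $j$ in $H_V$, and put $e_j=\sum_{l\in V\setminus\{j\}}e_{jl}$. Deleting $j$ strictly decreases $\Phi$, so $e_j\le2d_j-2$. Let $p=\sum_j\binom{d_j}2=\sum_{\{j,l\}}d_{jl}$. Since $d_{jl}\le d_j$, the inequality \eqref{eq:count} gives
\[q\le\tfrac12\sum_je_jd_j\le2p.\]
Every $4$-cycle has two diagonals, so $\sum_{\{j,l\}}\binom{d_{jl}}2=2q\le4p$. That is, $\sum d_{jl}^2\le9p$. The Cauchy--Schwarz inequality yields $p\le9\binom{|V|}2$.

By convexity, the average degree $d$ of $H_V$ satisfies $d(d-1)\le9(|V|-1)$. Hence $d\le3\sqrt n+1$, and $\Phi(V)\le d\,|V|\le3n^{3/2}+n$, as required.

Finally, tie a local trefoil into each component of $L$. For $k\ge4$, the $4$-component sublinks of a $C_k$-trivial link are homotopy trivial. Reaching such a link takes the crossing changes just counted, together with $n$ self-crossing changes.
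\end{proof}

The first assertion of Theorem~\ref{thm:k4} also applies to the homotopy trivializing number. It shows that the upper bound $(n-1)(n-2)$ of \cite{BDMOV}, for links with vanishing linking numbers, is sharp up to $O(n^{3/2})$. The lower bound given there is $2\lceil n(n-2)/3\rceil$.

\end{document}
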